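# A convergent presentation of the affine oriented Brauer category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alleaume gave a confluent, non-terminating presentation of the affine oriented Brauer category $\mathcal{AOB}$. We give an explicit presentation on the same ten generators that is both terminating and confluent, over any commutative ring. Every rule may be applied in every context, and we rewrite modulo nothing but the interchange law. Over a field, the method extends to a class of categories containing the HOMFLY-PT skein category and all monoidal quotients of $\mathcal{AOB}$. We also show that, under a natural monotonicity condition, infinitely many rules are necessary.

## 1. Introduction

A presentation of a linear monoidal category by rewriting rules (a left-monomial linear $(3,2)$-polygraph) is *convergent* if it is terminating and confluent. An algebra over a field has a convergent presentation on any generating set, because free monoids have monomial orders. Free monoidal categories with cups and caps have no such orders [Al]: a bubble can slide into a cap on one side, leave on the other, and arrive where it started.

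### Previous results

Brundan, Comes, Nash and Reynolds introduced $\mathcal{AOB}$ and proved its basis theorem [BCNR]. The main theorem of Alleaume [Al] is a confluent presentation with ten generators and infinitely many rules. It does not terminate.

Dupont [D1] improved this to a system that is quasi-terminating and confluent modulo isotopy, but still has cycles. He infers from the absence of monomial orders that categories with bubble slides "can not be presented by terminating rewriting systems" [D1, Introduction]; see also [D2, §3.3].

Schelstraete [S] restores termination by allowing a rule only in selected contexts. Barbier and Schelstraete [BS] treat the categories of (unoriented) affine Brauer type in this way. Other approaches to bases by rewriting are [E] and [GLM]. To my knowledge, no convergent presentation of $\mathcal{AOB}$ on finitely many generators was known.

### New results

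Alleaume's ten generators are:

- the cups $c:\mathbb 1\to{\uparrow\downarrow}$ and $c':\mathbb 1\to{\downarrow\uparrow}$;
- the caps $d:{\uparrow\downarrow}\to\mathbb 1$ and $d':{\downarrow\uparrow}\to\mathbb 1$;
- the crossings $s$ on ${\uparrow\uparrow}$ and $r$ on ${\downarrow\downarrow}$;
- the mixed crossings $t:{\downarrow\uparrow}\to{\uparrow\downarrow}$ and $\bar t:{\uparrow\downarrow}\to{\downarrow\uparrow}$;
- the dots $x$ on $\uparrow$ and $y$ on $\downarrow$.

**Theorem A.** *Over any commutative ring, the rules (R1)–(R8) of §4.2 form a convergent presentation of $\mathcal{AOB}$ on these ten generators.*

This strengthens Alleaume's theorem from confluence to convergence, with his generators and his notion of rewriting. In particular, bubble slides do not rule out a convergent presentation.

**Theorem B.** *Over a field, every category satisfying the crossing conditions (H0)–(H2) of §5 has a convergent presentation on its given finite set of generators. Examples are $\mathcal{AOB}$, the affine oriented Frobenius Brauer category of any symmetric Frobenius algebra, the HOMFLY-PT skein category, and all their quotients by monoidal ideals.*

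Call a presentation *tame* if no rule increases the pair (number of dots, number of cups), ordered lexicographically, in any term of its right-hand side. The presentations of [Al] and of Theorem A are tame.

**Theorem C.** *Over a field:*

*(a) $\mathcal{AOB}$ has no tame convergent presentation on the ten generators with finitely many rules.*

*(b) The unoriented Brauer category, with the loop left as an indeterminate, has no tame convergent presentation on the cup, cap and crossing, even with infinitely many rules.*

The proof of Theorem A uses the basis theorem of [BCNR] and does not reprove it. Theorem B uses no basis theorem. I do not know whether other generators, or rules that are not tame, allow a finite convergent presentation of $\mathcal{AOB}$.

### The idea

The usual basis cannot serve as the set of normal forms. Let $O$ be an undotted bubble. The diagram $O\otimes c=c\otimes O$ contains both $O\otimes 1_{\uparrow\downarrow}$ and $1_{\uparrow\downarrow}\otimes O$. These are distinct diagrams that are equal in $\mathcal{AOB}$. So $O\otimes c$ is reducible in every convergent presentation.

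We use the orientation to give each region a height, and we push all generators except the mixed crossings uphill. This creates crossings, and in the end the bubbles are concentric. The moves resemble those of the Yamada–Vogel braiding algorithm [Y, V]. The rules for permutations are the standard ones [L], and the last step of §5 is the usual Gröbner basis argument [B].

## 2. Conventions

We read diagrams from bottom to top and products from right to left. Objects are words in $\uparrow,\downarrow$.

A *layer* is a morphism $1_U\otimes g\otimes 1_V$ with $g$ a generator. A *diagram* is a morphism of the free strict monoidal category on the generators. Thus it is a composable word in layers, up to the *interchange* of consecutive layers that act side by side. The objects between the layers of a word are its *slices*. Equality of diagrams means equality up to interchange, unless a category is specified.

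A *context* is an operation $C[L]=E'(1_U\otimes L\otimes 1_V)E$, where $E,E'$ are diagrams. We say that $C[L]$ *contains* $L$. A *rule* $L\to R$ has a diagram on the left and a linear combination of parallel diagrams on the right. As in [Al], a rewriting step is
$$\lambda C[L]+u\longrightarrow\lambda C[R]+u,$$
where $\lambda\ne0$ and $C[L]$ does not occur in $u$.

A diagram is *irreducible* if it contains no left-hand side. Every diagram contained in an irreducible one is irreducible.

**Lemma 1.** *Suppose that the generators generate a linear monoidal category $\mathcal C$ and that the rules hold in $\mathcal C$. Suppose also that:*

1. *For all $X,Y$ there is a map $\Phi$ from diagrams $X\to Y$ to a well-founded ordered set, such that $\Phi(C[D])<\Phi(C[L])$ for every context $C$, rule $L\to R$ and diagram $D$ occurring in $R$.*
2. *The irreducible diagrams $X\to Y$ are linearly independent in $\mathcal C$.*

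*Then the rules form a convergent presentation of $\mathcal C$.*

*Proof.* Each step lowers the multiset of values of $\Phi$ on the support, so rewriting terminates. Two combinations of irreducible diagrams reached from the same element are equal in $\mathcal C$, hence identical. This proves confluence. An element that vanishes in $\mathcal C$ rewrites to $0$, so the rules generate all relations. ∎

The *height* $\operatorname{ht}(U)$ of a word is its number of $\uparrow$ minus its number of $\downarrow$. The height of a layer $1_U\otimes g\otimes 1_V$ is $\operatorname{ht}(U)$. Each of our generators has source and target of equal height. This has two consequences:

- Interchange preserves the height of each layer.
- A context adds the same constant to the heights of all layers inside it.

In a diagram with source $X$ and $k$ cups, every slice has length at most $|X|+2k$, so all heights are bounded by $|X|+2k$ in absolute value. We write $\#(g,g',\dots)$ for the number of layers of the listed kinds, and $h(g,g',\dots)$ for the sum of their heights.

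## 3. Sorted diagrams

In this section the generators are $c,d,t,\bar t$, some *up generators* $\uparrow^n\to\uparrow^n$, and some *down generators* $\downarrow^n\to\downarrow^n$. Here $n\ge1$ may depend on the generator.

A diagram is *sorted* if it contains none of the following, for any $m\geq0$:

- **(S0)** $t\bar t$ or $\bar tt$;
- **(S1)** $1_{\downarrow\uparrow^m}\otimes g$, where $g$ is $c$, $d$ or an up generator;
- **(S2)** $g\otimes1_{\downarrow^m\uparrow}$, where $g$ is $c$, $d$ or a down generator.

In every word for a sorted diagram, an up generator has only $\uparrow$ on its left, and a down generator has only $\downarrow$ on its right. Cups and caps satisfy both conditions. They therefore act at the *wall* between the two blocks of a slice $\uparrow^p\downarrow^q$. On such a slice we write simply $c$ and $d$ for the layers at the wall.

**Lemma 2.** *Let $D:X\to Y$ be sorted, with $k$ cups and $l$ caps. Then $D=\bar T\,W\,T$, where $T$ consists of layers $t$, $\bar T$ consists of layers $\bar t$, and $W$ is as follows.*

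- *If $k+l>0$, then $W=d^l(F\otimes G)c^k$, where $F$ is a diagram in up generators on a power of $\uparrow$, and $G$ is a diagram in down generators on a power of $\downarrow$.*
- *If $k=l=0$, then $W$ consists of such diagrams $F$ and $G$, placed on the up strands and the down strands of some word $M$.*

*Moreover, $D$ is determined by $X,Y,F,G$.*

*Proof.* Consider the layer immediately below a layer $t$. The slice between them has a factor $\downarrow\uparrow$ on which $t$ acts. So the lower layer is not a cup or a cap. If it is an up or down layer, it is disjoint from this factor by (S1) or (S2). If it is $\bar t$, it is disjoint from this factor by (S0), because two occurrences of $\downarrow\uparrow$ are equal or disjoint.

Hence all layers $t$ can be moved to the bottom. By the same argument, all layers $\bar t$ can then be moved to the top. Call the middle part $W$.

A cup at the wall can be moved below any up or down layer. It can never lie immediately above a cap: an interchange would put it to the right of the two legs of that cap, contrary to (S1). So the cups move to the bottom of $W$, and then the caps move to its top. This gives the stated form.

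For the last assertion, number the letters $\uparrow$ of a word $U$ from the left and the letters $\downarrow$ from the right. Let $I(U)$ be the set of pairs $(i,j)$ such that the $j$-th $\downarrow$ is to the left of the $i$-th $\uparrow$. This identifies the rearrangements of $U$ with the upper sets of a rectangle in the product order. A layer $t$ removes a minimal element.

Words in $t$ from $U$ to $U'$ therefore correspond to linear extensions of $I(U)\setminus I(U')$. Any two linear extensions are related by swaps of adjacent incomparable elements. Incomparable pairs involve four different strands, so these swaps are interchanges. Thus $T$ is determined by its source and target, and so is $\bar T$. Since $X,Y,F$ determine $k$ and $l$, this settles the case $k+l>0$.

If $k=l=0$, we must also recover $M$. Let $a$ be the largest index of a strand touched by $F$, or $0$ if there is none. Define $b$ likewise for $G$. By (S1) and (S2), $I(M)$ is contained in the upper set
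$$J=\{(i,j)\in I(X)\cap I(Y): i>a,\ j>b\}.$$
Suppose that $(i,j)$ is a maximal element of $J\setminus I(M)$. Then $I(M)\cup\{(i,j)\}$ is an upper set contained in $I(X)\cap I(Y)$. So $T$ can be written to end with the crossing $(i,j)$, and $\bar T$ to begin with the opposite crossing. Since $W$ does not touch these two strands, $D$ contains $\bar tt$, a contradiction. Hence $I(M)=J$. ∎

## 4. Proof of Theorem A

### 4.1. Types

The category $\mathcal{AOB}$ is obtained from the free linear symmetric monoidal category on an object $\uparrow$ with dual $\downarrow$ by adjoining $x$, subject to
$$(1\otimes x)s=s(x\otimes1)+1.$$
The dot $y$ is the mate of $x$. Dots slide freely over cups and caps. A dot slides through a crossing at the cost of a diagram with one dot fewer, with coefficient $\pm1$.

The *type* of a diagram consists of its matching of the boundary points, the number of dots on each open strand, and the multiset of the numbers of dots on its closed strands. We use two facts.

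- **(F1)** If $D,D'$ have the same type, then in $\mathcal{AOB}$ the difference $D-D'$ is an integer combination of diagrams with fewer dots.
- **(F2)** Parallel diagrams of distinct types are linearly independent in $\mathcal{AOB}$.

Both follow from [BCNR]. A diagram is *normally ordered* if its closed strands are clockwise, crossing-free bubbles in the leftmost region, and its other dots lie at the outward ends of their strands. There is one equivalence class of these for each type. By [BCNR, Theorem 1.2] they form a basis over $\mathbb Z$, and hence over any commutative ring by base change. Sliding dots and strands expresses any diagram as the normally ordered one of its type, plus diagrams with fewer dots. This gives (F1), and (F2) follows by triangularity.

For diagrams $L,R$ of the same type, we write $L\rightsquigarrow R$ for the rule
$$L\to R+E,$$
where $E$ is an expression for $L-R$ as in (F1). It is computed by sliding dots, and any choice will do. If there are no dots, then $E=0$.

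### 4.2. The rules

When $U$ or $V$ is a single letter, let $\pi_{U,V}:UV\to VU$ be the diagram that moves this letter across the other word, crossing each strand once.

**(R1)** $\quad c'\to\bar tc,\qquad d'\to dt,\qquad t\bar t\to1,\qquad \bar tt\to1.$

**(R2)** For $m\ge0$ and a generator $g:P\to Q$:
$$1_{\downarrow\uparrow^m}\otimes g\ \rightsquigarrow\ \pi_{\uparrow^mQ,\downarrow}\,(1_{\uparrow^m}\otimes g\otimes1_\downarrow)\,\pi_{\downarrow,\uparrow^mP}\qquad(g=x,s,c,d),$$
$$g\otimes1_{\downarrow^m\uparrow}\ \rightsquigarrow\ \pi_{\uparrow,Q\downarrow^m}\,(1_\uparrow\otimes g\otimes1_{\downarrow^m})\,\pi_{P\downarrow^m,\uparrow}\qquad(g=y,r,c,d).$$

The remaining rules involve only slices $\uparrow^p\downarrow^q$. For the rest of §4, we number both kinds of strand **from the wall outwards**. Let $x_i$ be the dot on up strand $i$, and $s_i$ the crossing of up strands $i$ and $i+1$. Define $y_i,r_i$ likewise on the down strands.

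By interchange, letters on disjoint strands commute, and
$$cz_i=z_{i+1}c,\qquad dz_{i+1}=z_id\qquad(z=x,y,s,r).\tag{1}$$
For $a,b,n\ge0$ and a possibly empty list $\mathbf n=(n_1,\dots,n_e)$ of natural numbers, put
$$\sigma_a=s_a\cdots s_1,\qquad\rho_b=r_b\cdots r_1,\qquad\bar\rho_b=r_1\cdots r_b,$$
$$K(a,b,n)=\sigma_a\rho_b\,x_1^n\,c,\qquad B(\mathbf n)=d^e\,x_1^{n_1}\cdots x_e^{n_e}\,c^e.$$
Thus $K(a,b,n)$ creates a cup with $n$ dots and moves its legs to positions $a+1$ and $b+1$. The diagram $B(\mathbf n)$ consists of $e$ concentric bubbles.

Each rule below is taken on the smallest object on which its left-hand side is defined. Like all rules, it applies in every context. Parameters are arbitrary natural numbers unless restricted.

**(R3)** $\quad s_1s_1\to1,\qquad s_1s_2s_1\to s_2s_1s_2,\qquad x_1s_1\rightsquigarrow s_1x_2,\qquad x_2s_1\rightsquigarrow s_1x_1,$

and the same four rules with $r,y$ in place of $s,x$.

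**(R4)** $\quad y_1c\to x_1c,\qquad d\bar\rho_b\,y_{b+1}\rightsquigarrow d\bar\rho_b\,x_1.$

**(R5)** $\quad\rho_{b+1}c\,\rho_bc\to s_1\,\rho_bc\,\rho_bc,\qquad d\bar\rho_b\,d\bar\rho_{b+1}\to d\bar\rho_b\,d\bar\rho_b\,s_1.$

**(R6)** $\quad B(\mathbf n,u,v)\rightsquigarrow B(\mathbf n,v,u)$ for $u<v$.

**(R7)** $\quad d\,B(\mathbf n)\,K(1,0,v)\rightsquigarrow B(\mathbf n)\,x_1^v.$

**(R8)** For $j\ge1$ and $u\ge0$:
$$d^jB(\mathbf n)\,K(j,j,m_1)\cdots K(j,j,m_u)\,K(j-1,j,v)\ \rightsquigarrow\ K(0,0,m_1)\cdots K(0,0,m_u)\,B(\mathbf n)\,y_1^v\,d^{j-1}.$$

In each rule the two displayed diagrams have the same type. This is immediate for (R1)–(R4) and (R6). In (R5), both sides join up points $1,2$ to down points $b+2,b+1$, respectively. Rule (R7) removes a curl.

In (R8) the source is $\uparrow^{j-1}\downarrow^j$ and the target is $\uparrow^u\downarrow^{u+1}$. Apart from the bubbles $\mathbf n$, both sides consist of:

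- undotted strands joining up point $i$ to down point $i$ of the source, for $i<j$;
- strands with $m_i$ dots joining up point $i$ to down point $i$ of the target, for $i\le u$;
- a strand with $v$ dots joining down point $j$ of the source to down point $u+1$ of the target.

So all the rules are well defined and hold in $\mathcal{AOB}$.

### 4.3. Termination

Cut the strands of a diagram at all cups and caps. Read each resulting arc upwards and record a word as follows:

- write $\bullet$ at a dot;
- write $\mathsf O$ when the arc moves left through an $s$ or right through an $r$;
- write $\mathsf I$ when it moves right through an $s$ or left through an $r$.

Mixed crossings are not recorded. These words are invariant under interchange. Let $\operatorname{inv}$ be their total number of inversions for the order $\bullet<\mathsf O<\mathsf I$.

Order the following tuples lexicographically:
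$$\Phi=\bigl(\#(x,y),\ \#(c,c'),\ \#(c',d'),\ -h(c,d),\ \#(r,y),\ \#(s),\ \operatorname{inv},\ -h(x,y,s,r),\ \#(t,\bar t)\bigr).$$
For diagrams $X\to Y$, each entry is bounded below once the earlier entries are fixed, by the height bound in §2. So the set of values is well-founded.

Every correction term $E$ lowers the first entry. For the displayed right-hand sides, the table gives the first entry that changes. In every context, that entry decreases.

| Rule | Entry | Reason |
|---|---|---|
| (R7), (R8) | 2 | one cup disappears |
| (R1) for $c',d'$ | 3 | $c'$ or $d'$ disappears |
| (R2) for $c,d$ | 4 | the height of $g$ rises by one |
| $r_1r_1\to1$, (R4), (R5) | 5 | there are fewer letters $r,y$ |
| $s_1s_1\to1$ | 6 | there are fewer letters $s$ |
| the other rules (R3) | 7 | one factor $\mathsf{IO}$, $\mathsf I\bullet$ or $\mathsf O\bullet$ is reversed, and the arc words are otherwise unchanged |
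| (R2) for $x,y,s,r$ | 8 | the arc words are unchanged, and the height of $g$ rises by one |
| (R6) | 8 | $v-u$ dots rise by one, on arcs without crossings |
| $t\bar t\to1$, $\bar tt\to1$ | 9 | two mixed crossings disappear |

This proves condition 1 of Lemma 1.

### 4.4. Irreducible diagrams

**Proposition 3.** *An irreducible diagram is determined by its source, target and type.*

*Proof.* Let $D$ be irreducible. By (R1) and (R2), it has no $c'$ or $d'$ and is sorted, with $s,x$ as up generators and $r,y$ as down generators. Take $k,l,F,G,W$ from Lemma 2. It suffices to recover $F$ and $G$.

**Step 1: $F$ and $G$ are determined by their own types.** Neither contains a left-hand side of (R3). A dot immediately above a crossing must therefore commute with it, so all dots move to the bottom.

We claim that a word in the $s_i$ that is irreducible for (R3) equals $\sigma_aw'$, with $w'$ a word in $s_2,s_3,\dots$. Use induction on the number of strands. By induction, a factor between two consecutive letters $s_1$ contains $s_2$ at most once. Commuting its other letters away would expose $s_1s_1$ or $s_1s_2s_1$. So $s_1$ occurs at most once. If the word is $ws_1w''$, induction gives $w=s_a\cdots s_2\,w_3$ with $w_3$ a word in $s_3,s_4,\dots$. Since $w_3$ commutes with $s_1$, the claim follows.

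Iterating the claim, we obtain
$$F=\sigma^{(1)}\sigma^{(2)}\cdots\;x_1^{n_1}x_2^{n_2}\cdots,\qquad\sigma^{(i)}=s_{i+a_i-1}\cdots s_i,\quad a_i\ge0.$$
The permutation of $F$ sends $1$ to $a_1+1$, so it determines $a_1$, and then successively every $a_i$. The same holds for $G$, with numbers $b_i$ in place of $a_i$.

This finishes the case $k=l=0$. From now on $W=d^l(F\otimes G)c^k$. It is irreducible, since $D$ contains it.

**Step 2: the down legs of the cups, and those of the caps, are undotted and in order.** Use (1) to move each cup up to its own staircases and dots. Rule (R4) excludes dots on its down leg. We obtain
$$W=d^l\,K_1\cdots K_k\,Z,\qquad K_i=K(a_i,b_i,n_i),\tag{2}$$
where $Z$ has no cups or caps.

Suppose that $b_i>b_{i+1}=b$. Moving all letters $s,x$ of $K_iK_{i+1}$ to the left exposes $\rho_{b+1}c\rho_bc$, contrary to (R5). So $b_1\le\dots\le b_k$. If $\gamma$ is the permutation of $G$, then $\gamma(i)=i+b_i$ for $i\le k$. In particular, $\gamma$ is increasing on $\{1,\dots,k\}$.

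The forbidden crossing patterns in (R3) are palindromes. We may therefore apply Step 1 to the reversed crossing word of $G$. This gives
$$d^l(1\otimes G)=Z'\;d\bar\rho_{b'_l}\cdots d\bar\rho_{b'_1}\cdot(\text{dots}),$$
where $Z'$ consists of crossings. This diagram is contained in $W$. The second rule (R5) forces $b'_1\le\dots\le b'_l$. Hence $\gamma^{-1}(j)=j+b'_j$ for $j\le l$, and $\gamma^{-1}$ is increasing on $\{1,\dots,l\}$.

A dot on the down leg of cap $j$ would be a letter $y_{j+b'_j}$. It passes through the lowest $j-1$ factors $d\bar\rho_{b'_i}$ and becomes $y_{1+b'_j}$, immediately below $d\bar\rho_{b'_j}$. This is excluded by (R4).

**Step 3: the closed strands are concentric bubbles, and there are no zigzags.** Let $e$ be the number of $i\le k$ with $\gamma(i)\le l$. By Step 2, these indices are $1,\dots,e$, and so are their images, in the same order. Thus
$$b_i=0\quad(i\le e),\qquad b_i\ge l-e\quad(e<i\le k).$$

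We use three consequences of (1):

- $B(\mathbf n)$ commutes with every $s_m$ and $r_m$.
- $K(j,j,n)z_m=z_{m+1}K(j,j,n)$ for $z=s,r$ and $m>j$.
- $d^jz_m=z_{m-j}d^j$ for $z=s,r$ and $m>j$.

Suppose that $a_i>0$ for some $i\le e$, and take the least such $i$. Then (2) contains
$$d\,B(n_1,\dots,n_{i-1})\,K(a_i,0,n_i).$$
Moving $s_{a_i}\cdots s_2$ to the left exposes (R7). So $a_1=\dots=a_e=0$, and
$$W=d^{\,l-e}\,B(n_1,\dots,n_e)\,K_{e+1}\cdots K_k\,Z.\tag{3}$$
By (R6), $n_1\ge\dots\ge n_e$.

Now suppose that $a_i<l-e$ for some $i$ with $e<i\le k$. Take the least such $i$ and put $j=a_i+1$. The numbers $a_{e+1},\dots,a_{i-1}$ and $b_{e+1},\dots,b_i$ are all at least $j$.

Treat the blocks $K_{e+1},\dots,K_i$ in this order. From each, take the letters $s_m,r_m$ with $m>j$. Move them left through the blocks already shortened, then through the bubbles, then through $d^j$. What remains is
$$d^jB(n_1,\dots,n_e)\,K(j,j,n_{e+1})\cdots K(j,j,n_{i-1})\,K(j-1,j,n_i),$$
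contrary to (R8).

Hence $a_i,b_i\ge l-e$ for $e<i\le k$. Each block in (3) therefore leaves the first $l-e$ strands on both sides of the wall in place. So each of the outer $l-e$ caps joins two source points, and each of the cups $e+1,\dots,k$ joins two target points.

**Step 4: reconstruction.** The diagrams $T$ and $\bar T$ have no dots and preserve the order of the up strands and of the down strands. So the type of $D$ determines that of $W$.

The closed strands determine $e$ and $n_1\ge\dots\ge n_e$. The strands with both ends on the target pass through cups $e+1,\dots,k$, and by Step 2 they do so in the order of their down ends. The same holds for the strands with both ends on the source and caps $e+1,\dots,l$. This determines $k$, $l$ and the permutations of $F$ and $G$.

All dots of a strand that meets a cup or cap lie on its single arc in $F$. Every other strand meets only one of $F$ and $G$. Thus the types of $F$ and $G$ are determined, and Step 1 completes the proof. ∎

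By Proposition 3 and (F2), the irreducible diagrams are linearly independent. Lemma 1 now proves Theorem A. ∎

For example, the normal form of an undotted bubble beside $1_{\uparrow\downarrow\uparrow\downarrow}$ is
$$(1_\uparrow\otimes\bar t\otimes1_\downarrow)\,(1_{\uparrow\uparrow}\otimes dc\otimes1_{\downarrow\downarrow})\,(1_\uparrow\otimes t\otimes1_\downarrow).$$
The two crossings cannot cancel, because the bubble is trapped between them.

## 5. Proof of Theorem B

Let $\mathcal C$ be a strict linear monoidal category over a field, whose objects are the words in $\uparrow,\downarrow$. Suppose it is generated by $c,d,t,\bar t$ and finitely many up and down generators.

Give each up or down generator a weight in $\mathbb N$, and give $c,d,t,\bar t$ weight $0$. The weight of a diagram is the sum of the weights of its layers. Assume that the following hold in $\mathcal C$.

**(H0)** The morphisms $t$ and $\bar t$ are mutually inverse.

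**(H1)** For each up generator $g$ on $\uparrow^n$, and respectively each down generator $g$ on $\downarrow^n$,
$$1_\downarrow\otimes g\equiv\pi_{\uparrow^n,\downarrow}(g\otimes1_\downarrow)\pi_{\downarrow,\uparrow^n},\qquad g\otimes1_\uparrow\equiv\pi_{\uparrow,\downarrow^n}(1_\uparrow\otimes g)\pi_{\downarrow^n,\uparrow}$$
modulo diagrams of smaller weight. Here each $\pi$ is composed of layers $t$ or of layers $\bar t$.

**(H2)** For $g=c,d$, we have
$$1_\downarrow\otimes g=P(g\otimes1_\downarrow)Q,\qquad g\otimes1_\uparrow=P'(1_\uparrow\otimes g)Q'$$
for some diagrams $P,Q,P',Q'$ of weight $0$ without cups or caps.

**Examples.** Suppose that $\mathcal C$ has a braiding $\beta$, that $t=\beta_{\downarrow,\uparrow}$ and $\bar t=t^{-1}$, and that $\beta_{\uparrow,\uparrow}^{\pm1}$ and $\beta_{\downarrow,\downarrow}^{\pm1}$ are among the generators. Then the conditions hold by naturality, with all weights $0$. This covers the HOMFLY-PT skein category, where the remaining mixed crossings are given by the skein relation.

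For $\mathcal{AOB}$ and its versions over a (purely even) symmetric Frobenius algebra [MS], give the dots weight $1$ and all other generators weight $0$. The undotted part is symmetric monoidal, and a dot passes through a crossing modulo undotted diagrams. Finally, the conditions are equations, so they pass to every monoidal quotient.

**Sorting rules.** Take the rules $t\bar t\to1$ and $\bar tt\to1$. For a pattern (S1), use (H0) to carry $\downarrow$ across $\uparrow^m$ and back, and apply (H1) or (H2) in between. Treat (S2) in the same way.

This gives a rule for each pattern, whose leading term has the height of $g$ raised by one. If $g$ is an up or down generator, only mixed crossings have been added in that term.

**Tracks.** A *track* follows a wire upwards. At an up or down generator it passes from the $i$-th input to the $i$-th output. At a mixed crossing it keeps its orientation. It starts at the source or a cup and ends at the target or a cap.

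The *level* of a wire is the height of the word to its left. For a track $\tau$ and $m\in\mathbb Z$, let $w_m(\tau)$ list the passages of $\tau$ through up or down generators at level $m$. Each passage is recorded as the pair (generator, number of the input).

For $\varepsilon\in\{\uparrow,\downarrow\}$, let $\mu_{\varepsilon,m}$ be the multiset of the nonempty words $w_m(\tau)$, over all tracks of orientation $\varepsilon$. These multisets are invariant under interchange.

Order words by length and then lexicographically, and order multisets by the multiset extension. Compare the families $\mu=(\mu_{\varepsilon,m})$ lexicographically, taking $\uparrow$ before $\downarrow$ and then $m$ increasing. Put
$$\Psi=\bigl(\text{weight},\ \#(c),\ -h(c,d),\ \#(\text{up, down}),\ -h(\text{up, down}),\ \mu,\ \#(t,\bar t)\bigr).$$
For a fixed boundary and number of cups, only finitely many levels occur. So the values of $\Psi$ on diagrams $X\to Y$ are well-ordered lexicographically. In every context, each term of a sorting rule lowers $\Psi$, at entry $1$, $3$, $5$ or $7$.

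The next lemma replaces the missing monomial order.

**Lemma 4.** *Let $D,D':X\to Y$ be distinct sorted diagrams. Then $\Psi(D)\ne\Psi(D')$. If $\Psi(D')<\Psi(D)$, then $\Psi(C[D'])<\Psi(C[D])$ for every context $C$.*

*Proof.* Suppose first that one of the first five entries differs. The first such difference is preserved by any context. This is clear for the weight and the counts. For a sum of heights, the preceding entry ensures that both diagrams have equally many layers of the relevant kinds, since the boundary and the number of cups determine the number of caps. The context therefore adds the same amount to both sums.

Otherwise $D$ and $D'$ have the same number of cups. Take $F,G$ and $F',G'$ from Lemma 2. Number the up tracks from the left and the down tracks from the right. Corresponding tracks of $D$ and $D'$ have the same endpoints on the boundary.

Up track $i$ meets up generators only at level $i-1$. Down track $j$ meets down generators only at level $\operatorname{ht}(X)+j$. So at most one track contributes to each index $(\varepsilon,m)$, and it has the same number in both diagrams.

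The words on the up tracks determine $F$, by the usual projection argument for partially commutative words. Indeed, suppose that $F'$ has the same track words as $F$. The first layer of $F$ is then the first layer of $F'$ on each of its tracks. Move it to the bottom of $F'$, remove it from both diagrams, and use induction. The same holds for $G$.

Since $D\ne D'$, Lemma 2 shows that some track words differ. Let $w$ and $w'$ be the words of $D$ and $D'$ at the first index $(\varepsilon,m)$ where they differ. These words decide the comparison of $\Psi(D)$ and $\Psi(D')$.

A context shifts all levels inside it by a constant $m_0$ and extends the tracks of $D$ and $D'$ in the same way. Tracks are monotone, so no two of them are joined by the context. The multisets for $C[D]$ and $C[D']$ therefore agree before the index $(\varepsilon,m+m_0)$. At that index, one word $\alpha w\beta$ is replaced by $\alpha w'\beta$, with empty words omitted. The order on words is compatible with concatenation, so the comparison is preserved. ∎

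Whenever a sorted diagram equals, in $\mathcal C$, a linear combination of sorted diagrams with smaller $\Psi$, add one such equation as a rule. By Lemma 4, condition 1 of Lemma 1 holds for all the rules.

Irreducible diagrams are sorted. A nontrivial linear relation among them could be solved for its largest term, which would then be a left-hand side. So condition 2 holds as well, and Theorem B follows. ∎

## 6. Proof of Theorem C

The irreducible diagrams of a convergent presentation form a basis [Al]. In a tame presentation, every diagram is a combination of irreducible diagrams whose pair (dots, cups) is no larger than its own. This has two consequences.

**(T1) Distinct parallel irreducible diagrams have distinct types.** Otherwise, by (F1), their difference would be a combination of irreducible diagrams with fewer dots.

**(T2) Each type is represented by an irreducible diagram with the least possible number of cups.** Expand a diagram of that type having the fewest cups. By (T1) and (F2), some term of the expansion has the same type. By tameness, that term has no more cups.

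Both statements also hold in the unoriented Brauer category, where the types form a basis by definition.

### Proof of (a)

Suppose that every left-hand side has at most $N$ layers, where $N\ge2$. Put $n=288N$. Let $D:\mathbb 1\to\mathbb 1$ be the irreducible diagram whose type is two loops with $n$ dots each. Call the loops $\ell_1,\ell_2$. By (T2), each has one cup and one cap.

*Each loop has a run of $N$ consecutive dots.* Fix a word for $D$. Its cups and caps cut it into three stretches, each on at most four strands. Assign to each dot its stretch, its position in the slice, and the permutation performed by the part of the stretch below it. There are at most $3\cdot4\cdot24=288$ possibilities. So $N$ dots of $\ell_i$ receive the same data.

The subword from the first to the last of these dots is $zwz$, where $z$ is a dot layer and $w$ induces the identity permutation. The diagrams $zw$ and $wz$ are irreducible and have the same type. By (T1), they are equal.

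If the strand through $z$ had a crossing in $w$, the number of dots before its first crossing would differ in $zw$ and $wz$. That number is invariant under interchange. So the strand has no crossing in $w$, and the $N$ dots can be made consecutive layers.

*Lengthening a run preserves irreducibility.* Let $D_i$ be $D$ with one more dot in the run on $\ell_i$. An occurrence of a left-hand side in $D_i$ would miss one of these $N+1$ dots. Deleting a dot is compatible with interchange, so deleting that dot would give an occurrence in $D$.

Thus $D_1$ and $D_2$ are irreducible of the same type, and $D_1=D_2$ by (T1).

*The two loops can be distinguished.* We single out one loop in a way that is invariant under interchange and independent of the dots. This gives a contradiction, because that loop has $n+1$ dots in one of $D_1,D_2$ and $n$ dots in the other.

In any word, the first cup has height $0$. The second has height $\pm1$ if it lies between the two strands of the first loop, and height $0$ otherwise. There are three cases.

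1. *One cup has nonzero height.* Single out its loop.

2. *Both cups have height $0$, and the loops cross each other.* In any word, just before their first mutual crossing, one loop occupies positions $1,2$ and the other positions $3,4$. The crossing is at positions $2,3$, so it cannot be interchanged with another crossing. Single out the loop that enters it from the left.

3. *Both cups have height $0$, and the loops do not cross each other.* Then $D=E_1\otimes E_2=E_2\otimes E_1$ with $E_1,E_2$ closed. For a two-letter slice $U$ of $E_2$, the diagram $D$ contains both $E_1\otimes1_U$ and $1_U\otimes E_1$. These are distinct diagrams of the same type. By (T1), this case cannot occur. ∎

### Proof of (b)

Here $c,d,s$ denote the unoriented generators, $1$ is the identity of one strand, and $s_i$ is numbered from the left. By (T2), there is an irreducible closed diagram $D$ with two loops and two cups.

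If $D$ has no crossing, it consists of two circles, side by side or nested. In either case it contains both $1\otimes dc$ and $dc\otimes1$, contrary to (T1).

A crossing on a two-strand slice would give a subdiagram $sc$ or $ds$. These have the same types as their subdiagrams $c$ and $d$, again contrary to (T1). So $D=E'wE$, where $E$ consists of two cups, $E'$ consists of two caps, and $w$ is a nonempty word of crossings on four strands. Whether its cups are nested or side by side, $E$ contains both $1\otimes c$ and $c\otimes1$.

By (T1), the matchings obtained from $E$ by applying the layers of $w$ one at a time are all distinct, and distinct from that of $E$. The last is the crossingless matching of $E'$, because $D$ has two loops. There are only three matchings of four points. So, up to reflection,
$$wE=s_1s_2(c\otimes c)\qquad\text{or}\qquad wE=s_2s_1(1\otimes c\otimes1)c.$$
The first contains $s_1s_2(c\otimes1)$, which has the type of $1\otimes c$. The second contains $s_2s_1(1\otimes c)$, which has the type of $c\otimes1$. Both contradict (T1). ∎

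## References

- [Al] C. Alleaume, *Rewriting in higher dimensional linear categories and application to the affine oriented Brauer category*, J. Pure Appl. Algebra 222 (2018); arXiv:1603.02592.
- [BS] S. Barbier and L. Schelstraete, *Monoidal Gröbner systems and categories of affine Brauer type*, arXiv:2609.25159.
- [B] G. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978).
- [BCNR] J. Brundan, J. Comes, D. Nash and A. Reynolds, *A basis theorem for the affine oriented Brauer category and its cyclotomic quotients*, Quantum Topol. 8 (2017), 75–112; arXiv:1404.6574.
- [D1] B. Dupont, *Rewriting modulo isotopies in pivotal linear (2,2)-categories*, arXiv:1906.03904.
- [D2] B. Dupont, *Rewriting modulo isotopies in Khovanov–Lauda–Rouquier's categorification of quantum groups*, arXiv:1907.09901.
- [E] B. Elias, *A diamond lemma for Hecke-type algebras*, Trans. Amer. Math. Soc. 375 (2022).
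- [GLM] S. Gaussent, Z. Liu and P. Malbos, *Diagrammatic bases from stratified normalization*, arXiv:2609.36020.
- [L] Y. Lafont, *Towards an algebraic theory of Boolean circuits*, J. Pure Appl. Algebra 184 (2003).
- [MS] A. McSween and A. Savage, *Affine oriented Frobenius Brauer categories*, arXiv:2101.04582.
- [S] L. Schelstraete, *Rewriting modulo in diagrammatic algebras and application to categorification*, arXiv:2502.03028.
- [V] P. Vogel, *Representation of links by braids: a new algorithm*, Comment. Math. Helv. 65 (1990).
- [Y] S. Yamada, *The minimal number of Seifert circles equals the braid index of a link*, Invent. Math. 89 (1987).
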